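\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\mf}{\mathfrak}
\newcommand{\length}{\ell}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\ehk}{\operatorname{e}_{\mathrm{HK}}}
\newcommand{\lm}{c_{\mathrm{LM}}}
\newcommand{\cinf}{c_{\infty}}
\newcommand{\hght}{\operatorname{ht}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal constants in Lech's inequality]{Optimal constants in the uniform and asymptotic Lech inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

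\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq 2$ with $\eh(\widehat R_{\red})>1$. Ma and Smirnov showed that $\eh(I)\leq d!(\eh(R)-\varepsilon)\length(R/I)$ for some $\varepsilon>0$ and all $\m$-primary ideals $I$. We find the best $\varepsilon$ in terms of $d$, $\eh(\widehat R_{\red})$ and the delta invariant of a generic curve section. For every local ring of positive dimension, we also determine the optimal constant for ideals of large colength: it is the largest Lech--Mumford constant of the rings $\widehat R_P[[T]]$, where $P$ has dimension one and height $d-1$. We deduce that in characteristic $p>0$ the theorem of Ma and Smirnov holds with the Hilbert--Kunz multiplicity in place of $\eh(R)$, which confirms a conjecture of Huneke, Ma, Quy and Smirnov.
\end{abstract}

\maketitle

\section{Introduction}

The multiplicity of an $\m$-primary ideal in a local ring $(R,\m)$ is at most a fixed multiple of its colength. This was discovered by Lech \cite{Lech}.

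\begin{theorem}[Lech's inequality]
If $(R,\m)$ is a Noetherian local ring of dimension $d$, then $\eh(I)\leq d!\eh(R)\length(R/I)$ for every $\m$-primary ideal $I$.
\end{theorem}

The smallest number that can replace $\eh(R)$ was first studied by Mumford \cite{Mumford}, and it is called the Lech--Mumford constant in \cite{MS2}. An asymptotic variant was considered by Huneke, Ma, Quy and Smirnov \cite{HMQS}. The two constants are
\[
\lm(R)=\sup_{\sqrt I=\m}\frac{\eh(I)}{d!\length(R/I)},\qquad
\cinf(R)=\lim_{N\to\infty}\sup_{\substack{\sqrt I=\m\\ \length(R/I)>N}}\frac{\eh(I)}{d!\length(R/I)}.
\]
Mumford calls $R$ \emph{semistable} if $\lm(R[[T]])=1$. The following statements were proposed in \cite[Conjectures 1.2 and 1.3]{HMQS}.

\begin{conjecture}\label{conj}
Let $R$ be a Noetherian local ring of dimension $d\geq 1$.
\begin{enumerate}
\item[(a)] If $\widehat R$ has an isolated singularity, then $\cinf(R)=1$.
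\item[(b)] $\cinf(R)<\eh(R)$ if and only if $\eh(\widehat R_{\red})>1$.
\item[(c)] If $R$ has characteristic $p>0$ and $\eh(\widehat R_{\red})>1$, then $\cinf(R)$ is smaller than the Hilbert--Kunz multiplicity $\ehk(R)$.
\end{enumerate}
\end{conjecture}

Part (b) was proved in equal characteristic in \cite{HMQS}, and in general by Ma and Smirnov \cite{MS1}. Their main theorem, the uniform Lech inequality, says that $\lm(R)\leq\eh(R)-\varepsilon$ for some $\varepsilon>0$ whenever $d\geq 2$ and $\eh(\widehat R_{\red})>1$. The number $\varepsilon$ is not explicit. Part (a) was proved in \cite{HMQS} in positive characteristic with perfect residue field, and recently in general by Chen and Liu \cite[Theorem 1.2]{CL}. They derive it from the estimate
\begin{equation}\label{eq: CL}
\cinf(R)\leq\max\Big\{\cinf(R/xR),\ \sup_{P\neq\m}\eh(R_P)\Big\},
\end{equation}
where $x\in\m$ is a nonzerodivisor and $R$ is complete, reduced, equidimensional of dimension $d\geq2$, Cohen--Macaulay on the punctured spectrum, and has an infinite residue field \cite[Theorem 1.4]{CL}. To our knowledge, part (c) has remained open for general non-isolated singularities.

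We give sharp forms of both the uniform and the asymptotic inequality. For integers $d,e\geq 2$ and $\delta\geq e-1$, put $\psi(x)=\min\{ex,x+\delta\}$ and
\begin{equation}\label{eq: epsilon}
\varepsilon_d(e,\delta)=e-\sup_g\frac{\int_0^\infty g(x)^{d-1}\,dx}{\sum_{i\geq 0}g(\psi(i))^{d-1}},
\end{equation}
where $g\colon[0,\infty)\to[0,\infty)$ runs over the nonzero continuous convex functions with compact support.

\begin{theorem}\label{thm: epsilon}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq2$ with $e:=\eh(\widehat R_{\red})>1$. Let $\delta$ be the delta invariant of the generic curve section of $\widehat R_{\red}$ \textup{(Definition~\ref{def: curve})}. Then $\delta\geq e-1$, and
\[
\eh(I)\leq d!\big(\eh(R)-\varepsilon_d(e,\delta)\big)\length(R/I)
\]
for all $\m$-primary ideals $I$. Moreover:
\begin{enumerate}
\item For all $d,e\geq2$ and $\delta\geq e-1$ there is a complete local domain with these invariants for which $\varepsilon_d(e,\delta)$ cannot be increased.
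\item With $\kappa=d-(d-1)(2\delta)^{-1/(d-1)}$, we have
\[
\varepsilon_d(e,\delta)\geq\frac{\kappa e(e-1)}{2\delta+\kappa(e-1)}\geq\frac{3e(e-1)}{4\delta+3(e-1)}.
\]
For fixed $d$ and $e$, we have $\varepsilon_d(e,\delta)\sim de(e-1)/(2\delta)$ as $\delta\to\infty$.
\end{enumerate}
\end{theorem}

In particular, $\varepsilon$ cannot be chosen in terms of $d$ and $e$ alone. Our main theorem computes the limit in Conjecture~\ref{conj} for every local ring.

\begin{theorem}\label{thm: limit}
Let $R$ be a Noetherian local ring of dimension $d\geq1$. Then
\[
\cinf(R)=\max_P\ \lm(\widehat R_P[[T]]),
\]
where $P$ runs over the primes of $\widehat R$ with $\dim\widehat R/P=1$ and $\hght P=d-1$. In particular, $\cinf(R)=1$ if and only if all these rings $\widehat R_P$ are semistable.
\end{theorem}

The existence of the maximum is part of the assertion. Since $\lm(\widehat R_P[[T]])\leq\eh(\widehat R_P)$, the theorem contains Conjecture~\ref{conj}(a), and it shows that neither the term $\cinf(R/xR)$ nor the Cohen--Macaulay hypothesis is needed in \eqref{eq: CL}. It also leads to a stronger uniform inequality in positive characteristic, where $\ehk(R)\leq\eh(R)$.

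\begin{theorem}\label{thm: HK}
Conjecture~\ref{conj}\textup{(c)} holds. If in addition $d\geq2$, then there is $\varepsilon>0$ such that $\eh(I)\leq d!(\ehk(R)-\varepsilon)\length(R/I)$ for all $\m$-primary ideals $I$.
\end{theorem}

As in \cite{HMQS,MS1,CL}, we study an ideal through its colons by powers of a parameter $z$, and we treat separately the ideals for which $\length(R/(I,z))$ is bounded. The use of a catapower to extract a limit curve from such ideals is due to Chen and Liu. The inductive step in those papers is the inequality $\eh(I)\leq\eh(I:z)+d\eh(I(R/zR))$. This is too lossy for Theorem~\ref{thm: limit}, because it does not see that $\lm(B[[T]])$ can be smaller than $\lm(B)$. Our main new tools are two ways of rescaling an ideal in the direction of $z$ with little or no loss, Lemmas~\ref{lem: concave} and~\ref{lem: round}.

\section{Preliminaries}

Rings are commutative and, apart from ultrapowers, Noetherian. In a local ring, a \emph{primary} ideal means one that is primary to the maximal ideal. The unit ideal is given multiplicity zero. For a primary ideal $I$ in a local ring $R$ of dimension $d$ we write
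\[
\rho(I)=\frac{\eh(I)}{d!\length(R/I)}.
\]
Extension along a flat local map $R\to R'$ with $\m R'$ maximal preserves colengths and multiplicities, so $\lm(R)\leq\lm(R')$ and $\cinf(R)\leq\cinf(R')$. Equality holds for $R'=\widehat R$.

\begin{definition}
Let $(R,\m)$ be a local ring.
\begin{enumerate}
\item Put $R^{[k]}=R[T_1,\dots,T_k]_{(\m,T_1,\dots,T_k)}$. For an integer $d\geq\dim R$, put $\lambda_d(R)=\lm(R^{[d-\dim R]})$.
\item Let $\cP(R)$ be the set of primes $P\neq\m$ with $\hght P+\dim R/P=\dim R$, and let $\cP_1(R)$ be the subset of those with $\dim R/P=1$.
\item For an ideal $\mf a\subseteq\m$ and $d=\dim R$, let $\cinf(R,\mf a)$ be the infimum of all $c\geq0$ such that $\eh(I)-d!c\length(R/I)$ is bounded above on the primary ideals $I\supseteq\mf a$.
\end{enumerate}
\end{definition}

By Lech's inequality, $\cinf(R,0)=\cinf(R)$ when $\dim R\geq1$.

We freely use the following facts from \cite[\S14]{Mat} and \cite[Chapters 8, 11, 17]{HS}. For a system of parameters $f=f_1,\dots,f_d$, the multiplicity $\eh(f)$ is the Euler characteristic of the Koszul complex, is at most $\length(R/(f))$, and equals $\lim_k\length(R/(f_1^k,\dots,f_d^k))/k^d$. Some power of any primary ideal has a reduction generated by a system of parameters, and the first power will do if the residue field is infinite. Minkowski's inequality says that $\eh(IJ)^{1/d}\leq\eh(I)^{1/d}+\eh(J)^{1/d}$. Finally, put $\deg_zP=\length(R/(P,z))$ for a one-dimensional prime $P\not\ni z$. If $z\in\m$ and $H$ is a finite module with $\length(H/zH)<\infty$, then
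\begin{equation}\label{eq: degree}
\length(H/zH)\geq\sum_{\dim R/P=1}\deg_z(P)\,\length(H_P),
\end{equation}
with equality if $H$ has no nonzero submodule of finite length.

\subsection*{Degeneration along a parameter}
We call $z\in\m$ a \emph{parameter} if $\dim R/zR=\dim R-1$. The next lemma is known, see \cite[\S3]{Mumford} and \cite[Lemma 5.1]{HMQS}.

\begin{lemma}\label{lem: degenerate}
Let $\dim R=d\geq1$, let $z$ be a parameter, and put $S=R/zR$. For a primary ideal $I$, put $I^*=\bigoplus_k(I:z^k)S\,T^k\subseteq S[T]$.
\begin{enumerate}
\item $\length(S[T]/I^*)=\length(R/I)$ and $\eh(I)\leq\eh(I^*)$.
\item $\eh(I)\leq\eh(I:z^h)+d!\lm(S)\length(R/(I,z^h))$ for all $h\geq0$.
\end{enumerate}
In particular, $\lm(R)\leq\lm(S^{[1]})$ and $\lm(R)\leq\lm(S)\leq\eh(S)$.
\end{lemma}

\begin{proof}
For every $y\in R$ we have
\begin{equation}\label{eq: colon}
\length(R/I)=\length(R/(I:y))+\length(R/(I,y)).
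\end{equation}
This gives the equality in (1), and the inequality follows because $(I^*)^n\subseteq(I^n)^*$. Applying \eqref{eq: colon} to $I^n$ and $z^n$ gives $\length(R/I^n)\leq\length(R/(I:z)^n)+n\length(S/I^nS)$. Hence $\eh(I)\leq\eh(I:z)+d\eh(IS)$, and (2) follows by iteration.
\end{proof}

Taking $z=T_1,\dots,T_k$ in turn, we see that $\lm(R^{[k]})$ can be computed using ideals that are homogeneous in each $T_i$.

\subsection*{Generic sections}
Write $\m=(x_1,\dots,x_n)$ and $R(u)=R[u_1,\dots,u_n]_{\m R[u]}$. The \emph{generic linear form} is $z=\sum u_ix_i$, and the \emph{generic section} of $R$ is $S=R(u)/(z)$. Since $z\notin PR(u)$ for $P\neq\m$, we have $\dim S/\mf aS=\dim R/\mf a-1$ whenever $\dim R/\mf a\geq1$. The map $R\to S$ is essentially smooth over the punctured spectrum, since one can solve $z=0$ for $u_i$ after inverting $x_i$. As $z$ is superficial, $\eh(S)=\eh(R)$ if $\dim R\geq2$.

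\begin{definition}\label{def: curve}
Let $A$ be a complete reduced local ring of dimension $d\geq2$. Its \emph{generic curve section} $C$ is obtained by taking the generic section $d-1$ times and then factoring out the largest ideal of finite length. Its \emph{delta invariant} is $\delta=\length_C(\overline C/C)$, where $\overline C$ is the normalization.
\end{definition}

By the preceding remarks, $C$ is a reduced excellent ring of dimension one with infinite residue field, and $\eh(C)=\eh(A)$. In particular $\delta$ is finite. Any choice of generators of the maximal ideals may be used.

\subsection*{Catapowers}
Fix a nonprincipal ultrafilter on $\mathbb N$; ``almost all $n$'' refers to it. The \emph{catapower} $R_\sharp$ is the quotient of the ultrapower of $R$ by the intersection of the powers of its maximal ideal. It is a complete Noetherian local ring, it is flat over $R$, its maximal ideal is $\m R_\sharp$, and $R_\sharp/\m^sR_\sharp$ is the ultrapower of $R/\m^s$ \cite[\S8.1]{Sch}. The residue field extension is separable, so $R\to R_\sharp$ is formally smooth. If $R$ is excellent, this map is therefore regular by Andr\'e's theorem \cite{Andre}.

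For a sequence of ideals $K_n\subseteq R$, let $(K_n)_\sharp$ be the image of $\prod K_n$ in $R_\sharp$. This operation commutes with finite sums and with multiplication by a fixed element of $R$.

\begin{lemma}\label{lem: cata}
Suppose that $R$ has an infinite residue field and that $\m^s\subseteq K_n$ for a fixed $s$ and all $n$. Put $K=(K_n)_\sharp$. Then $\length(R/K_n)=\length(R_\sharp/K)$ and $\eh(K_n)\leq\eh(K)$ for almost all $n$.
\end{lemma}

\begin{proof}
The first claim is \L o\'s's theorem for $R/\m^s$. For the second we may assume that $K$ is proper. Let $f_1,\dots,f_d$ generate a reduction of $K$, and represent $f_i$ by elements $f_{i,n}\in K_n$. Choose $k$ with $\length(R_\sharp/(f_1^k,\dots,f_d^k))<k^d(\eh(K)+1)$. By Nakayama's lemma, the ideals $(f_{1,n}^k,\dots,f_{d,n}^k)$ contain a fixed power of $\m$ for almost all $n$. So, for almost all $n$,
\[
k^d\eh(K_n)\leq\length\big(R/(f_{1,n}^k,\dots,f_{d,n}^k)\big)=\length\big(R_\sharp/(f_1^k,\dots,f_d^k)\big)<k^d(\eh(K)+1).\qedhere
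\]
\end{proof}

\section{Main Results}

We first prove Theorem~\ref{thm: epsilon}. The proof of Theorem~\ref{thm: limit} is independent of it and occupies the following four subsections.

\subsection{The optimal \texorpdfstring{$\varepsilon$}{epsilon}}

\begin{proof}[Proof of Theorem~\ref{thm: epsilon}]
Put $r=d-1$, $\gamma=e-\varepsilon_d(e,\delta)$ and $A=\widehat R_{\red}$, and let $C$ be the generic curve section of $A$.

A primary ideal $K\subseteq C$ has a principal reduction $(y)$, and $K\subseteq y\overline C$. Hence
\[
\eh(K)=\length(C/yC)=\length_C(\overline C/y\overline C)\leq\length(C/K)+\delta.
\]
The case of the maximal ideal gives $\delta\geq e-1$. Together with Lech's inequality, we get $\eh(K)\leq\psi(\length(C/K))$.

We show that $\lm(A)\leq\gamma$. Factoring out an ideal of smaller dimension preserves multiplicities and does not increase colengths. So $r$ applications of Lemma~\ref{lem: degenerate} give $\lm(A)\leq\lm(C^{[r]})$, and it suffices to bound $\rho(I)$ for a primary ideal $I=\bigoplus_{\alpha\in\mathbb N^r}I_\alpha T^\alpha$ of $C[T_1,\dots,T_r]$.

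Put $w(\alpha)=\psi(\length(C/I_\alpha))$. Let $I^\flat$ be the ideal generated by the monomials $x^{w(\alpha)}T^\alpha$ in a polynomial ring in $x,T_1,\dots,T_r$ over a field, and let $\Delta\subseteq\mathbb R_{\geq0}\times\mathbb R_{\geq 0}^r$ be its Newton polyhedron. Each $I_\alpha$ contains a nonzerodivisor $y_\alpha$ with $\length(C/y_\alpha C)\leq w(\alpha)$. Multiplying these elements, we obtain
\[
\length\big(C/(I^n)_\beta\big)\leq\min_{\alpha_1+\dots+\alpha_n=\beta}\big(w(\alpha_1)+\dots+w(\alpha_n)\big).
\]
Since $w$ is nonincreasing, the sum of the right side over all $\beta$ is the colength of $(I^\flat)^n$. Let $V(x)$ be the volume of $\{v\in\mathbb R^r_{\geq0}:(x,v)\notin\Delta\}$. The volume formula for the multiplicity of a monomial ideal yields
\[
\eh(I)\leq\eh(I^\flat)=d!\int_0^\infty V(x)\,dx.
\]
If $(x,v)\notin\Delta$, then $(x,\lfloor v\rfloor)\notin\Delta$ and so $x<w(\lfloor v\rfloor)$. Therefore
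\[
\length(C[T]/I)=\sum_{i\geq0}\#\{\alpha:\psi(i)<w(\alpha)\}\geq\sum_{i\geq0}V(\psi(i)).
\]
For a unit vector $\theta\in\mathbb R_{\geq0}^r$, the function $g_\theta(x)=\min\{s\geq0:(x,s\theta)\in\Delta\}$ is admissible in \eqref{eq: epsilon}. In polar coordinates $V(x)=\frac1r\int g_\theta(x)^r\,d\theta$. Integrating the inequality $\int g_\theta^r\leq\gamma\sum_ig_\theta(\psi(i))^r$ over $\theta$ gives $\rho(I)\leq\gamma$.

Now let $I$ be a primary ideal of $R$, and let $Q$ run over the $d$-dimensional primes of $\widehat R$. By additivity and Lech's inequality for $\widehat R/Q$,
\[
\eh(I)=\eh(IA)+\sum_Q\big(\length(\widehat R_Q)-1\big)\eh(I(\widehat R/Q))\leq d!\big(\gamma+\eh(R)-e\big)\length(R/I).
\]
This is the asserted inequality.

(1) The set $\Gamma=\psi(\mathbb N)$ consists of the multiples of $e$ and all integers from some point on. It is a numerical semigroup of multiplicity $e$ with $\delta$ gaps. Let $k$ be any field and put $R=k[[x^\Gamma]][[T_1,\dots,T_r]]$. A generic linear form can replace one of the variables $T_i$, so the generic curve section has completion $k'[[x^\Gamma]]$ for a field $k'$. Thus $R$ has invariants $d,e,\delta$.

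Given $g$ as in \eqref{eq: epsilon}, let $I_N$ be generated by the monomials $x^jT^\alpha$ with $j\in\Gamma$ and $|\alpha|\geq Ng(j)$. Its colength is $\frac{N^r}{r!}\sum_{j\in\Gamma}g(j)^r+O(N^{r-1})$. Its multiplicity can be computed in the normalization $k[[x,T_1,\dots,T_r]]$, where its Newton polyhedron lies in the convex set $\{(x,v):|v|\geq Ng(x)\}$. Hence $\eh(I_N)\geq d!\frac{N^r}{r!}\int g^r$. Letting $N\to\infty$ and varying $g$ gives $\lm(R)\geq\gamma$.

(2) Normalize $g(0)=1$, and put $b=e\delta/(e-1)$ and
\[
X=\int_0^\infty g^r,\qquad Y=\int_b^\infty g^r,\qquad \Sigma=\sum_{i\geq0}g(\psi(i))^r.
\]
The function $g^r\circ\psi$ is convex, because $g^r$ is convex and nonincreasing and $\psi$ is concave. The trapezoid rule gives
\[
\Sigma\geq\frac12+\int_0^\infty g(\psi(x))^r\,dx=\frac12+\frac Xe+\frac{e-1}{e}\,Y.
\]
Put $g_0(x)=\max\{1-x/(dX),0\}$, so that $\int g_0^r=X$. By convexity, $g\leq g_0$ up to some point and $g\geq g_0$ after it. Thus $Y\geq\int_b^\infty g_0^r=X\max\{1-y,0\}^d$, where $y=b/(dX)$. It follows that
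\[
\frac{e\Sigma}{X}\geq1+(e-1)\Big(\frac{dy}{2\delta}+\max\{1-y,0\}^d\Big)\geq1+\frac{(e-1)\kappa}{2\delta},
\]
since the minimum over $y\geq0$ occurs at $(1-y)^{r}=1/(2\delta)$. This is the first bound. The second follows from $\kappa=1+r(1-(2\delta)^{-1/r})\geq2-1/(2\delta)\geq3/2$.

As $\delta\to\infty$ we have $\kappa\to d$. Conversely, the function $g(x)=\max\{1-x/(en),0\}$ with $n=\lfloor\delta/(e-1)\rfloor$ has $X=en/d$ and $\Sigma=n/d+1/2+O(1/n)$. So $\varepsilon_d(e,\delta)\leq de/(2n)+O(n^{-2})$, and the asymptotic formula follows.
\end{proof}

\begin{remark}
Both bounds in Theorem~\ref{thm: epsilon}(2) are equalities for $k[[x^2,x^3,T]]$. Indeed, $g(x)=\max\{4-x,0\}$ shows that $\varepsilon_2(2,1)=6/7$.
\end{remark}

\subsection{Ideals concentrated along curves}
In this subsection $(R,\m)$ has dimension $d\geq1$ unless stated otherwise. Let $J=\bigoplus_jJ_jT^j\subseteq R[T]$ be a $T$-homogeneous ideal that contains a power of $T$, and let $z\in\m$ be such that $J_0+(z)$ is primary. Put
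\[
J(z)=\sum_jJ_jz^j\subseteq R.
\]
This is a primary ideal, $R/J(z)=R[T]/(J,T-z)$, and $J(z)^n=J^n(z)$.

\begin{lemma}\label{lem: concave}
For every $q\geq1$ we have $\eh(J(z^q))\leq q\eh(J(z))$.
\end{lemma}

\begin{proof}
It is enough to show that $\length(R/J(z^q))\leq q\length(R/J(z))$, since this can be applied to the powers of $J$. Write $(z-T)^q=z^q-Tw$ with $w\in R[T]$. For a new variable $u$, put
\[
F=z^q-T(w+u),\qquad H=R[T,u]/(J,F).
\]
Then $H$ is a finite $R[u]$-module. It is killed by $J_0$ and by a power of $z$, hence by some $\m^s\subseteq J(z^q)$. By \eqref{eq: degree}, applied over $R[u]_{(\m,u)}$ to the element $u$,
\[
\length(H_{\m R[u]})\leq\length(H/uH)=\length\big(R[T]/(J,(z-T)^q)\big)\leq q\length(R/J(z)).
\]
Put $D=R[u]_{\m R[u]}/(\m^s)$. Modulo $\m$, the polynomial $F\in D[T]$ has a simple root at $T=0$. By Hensel's lemma $F=(T-a)G(T)$, where $a\in\m D$ and $G(0)$ is a unit. Setting $T=0$ shows that $a$ is a unit multiple of $z^q$. Since $T$ is nilpotent modulo $J$, we get
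\[
H_{\m R[u]}=D[T]/(J,T-a)=D/J(z^q)D,
\]
and this has length $\length(R/J(z^q))$.
\end{proof}

\begin{lemma}\label{lem: slope}
Put $\sigma(J)=\sum_P\deg_z(P)\eh(JR_P[T])$, where $P$ runs over the primes in $\cP_1(R)$ that contain $J_0$. Then $\eh(J(z^M))\geq M\sigma(J)$ for all $M\geq1$, and $\eh(J(z^M))/M\to\sigma(J)$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Put $A=R^{[1]}$. Apply \eqref{eq: degree} to the $A$-module $A/J^nA$ and the element $T-z^M$. This gives $\length(R/J(z^M)^n)\geq M\sum_P\deg_z(P)\length(R_P[T]/J^nR_P[T])$, and the first claim follows.

If $J_0$ is primary, then $\eh(J(z^M))\leq\eh(J_0)$ and we are done. Otherwise the minimal primes $\mf p_i=(P_i,T)$ of $JA$ have dimension one, height at most $d$, and infinite residue fields. So we may choose $f=f_1,\dots,f_d$ in $JA$ generating a reduction of every $JA_{\mf p_i}$. This property survives adding elements of $J^2A$ to the $f_j$. By prime avoidance we may thus arrange, for $j=1,\dots,d$ in turn, that $f_j$ lies in no minimal prime of $(f_1,\dots,f_{j-1})$ or of $(f_1,\dots,f_{j-1},T)$ that does not contain $J$.

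Then a prime that contains $f$ but not $J$ has height at least $d$, and it has height at least $d+1$ if it also contains $T$. As $\dim A=d+1$, it follows that $\dim A/(f)=1$, and that the minimal primes $\mf q$ of $(f)$ other than the $\mf p_i$ do not contain $T$. For large $M$, the elements $T-z^M$ and $T$ generate the same ideal in each such $A/\mf q$. Since $A/(T-z^M)=R$, the associativity formula for systems of parameters gives
\[
\eh(J(z^M))\leq\eh(f,T-z^M;A)=\sum_{\mf p}\eh(f;A_{\mf p})\,\length\big(A/(\mf p,T-z^M)\big)=M\sigma(J)+O(1),
\]
where $\mf p$ runs over the minimal primes of $(f)$ of height $d$.
\end{proof}

\begin{lemma}\label{lem: spread}
Let $P_1,\dots,P_p\in\cP_1(R)$ be distinct, and let $z\in\m$ lie in none of them. Let $J^{(i)}\subseteq R_{P_i}[T]$ be $T$-homogeneous and $(P_i,T)$-primary, and let $J\subseteq R[T]$ be the intersection of their contractions. Then for all $M\geq1$,
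\begin{align*}
\eh(J(z^M))&\geq M\sum_i\deg_z(P_i)\eh(J^{(i)}),\\
\length(R/J(z^M))&\leq M\sum_i\deg_z(P_i)\length(R_{P_i}[T]/J^{(i)}).
\end{align*}
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem: slope}. Filtering $R/J(z^M)$ by the powers of $z^M$ gives $\length(R/J(z^M))\leq\sum_j\length(R/(J_j,z^M))$. The second inequality now follows from the equality case of \eqref{eq: degree} for the modules $R/J_j$.
\end{proof}

The next corollary contains the lower bound in Theorem~\ref{thm: limit}. Compare the localization theorem in \cite{MS2}, and \cite[Remark 1.12]{CL} for power series rings.

\begin{corollary}\label{cor: localize}
Let $R$ be a local ring of dimension $n\geq1$, and let $d\geq n$.
\begin{enumerate}
\item $\lm(R_P^{[1]})\leq\cinf(R)$ for all $P\in\cP_1(R)$.
\item Every $Q\in\cP(R)$ is contained in some $P\in\cP_1(R)$ with $\lambda_d(R_Q)\leq\lambda_d(R_P)\leq\lambda_d(R)$.
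\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Lemma~\ref{lem: spread} with $p=1$. Then $\rho(J(z^M))\geq\rho(J^{(1)})$ for all $M$. The multiplicity of $J(z^M)$ tends to infinity with $M$, and hence so does its colength.

(2) For $P\in\cP_1(R)$, apply (1) to the prime $(P,T_1,\dots,T_{d-n})$ of $R^{[d-n]}$ to get $\lambda_d(R_P)\leq\lambda_d(R)$. In general, apply this to each step of a chain of primes of length $\dim R/Q$ from $Q$ to $\m$. The height rises by exactly one at each step.
\end{proof}

\subsection{Regular extensions}
The curves that we construct will lie in extensions of $R$. The following lemma lets us return to $R$.

\begin{lemma}\label{lem: regular}
Let $B\to B'$ be a regular local homomorphism of local rings, and let $d>\dim B'$. Then $\lambda_d(B')\leq\lambda_d(B)$.
\end{lemma}

\begin{proof}
We first treat three special cases. Let $u$ be a single variable.

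\emph{Case 1: $B'=B[u]_{\m_BB[u]}$.} This is the localization of $B^{[1]}$ at a prime in $\cP_1(B^{[1]})$, so Corollary~\ref{cor: localize} gives $\lambda_d(B')\leq\lambda_d(B^{[1]})=\lambda_d(B)$.

\emph{Case 2: $B'=B[u]_{\mf n}$, where $\mf n$ is a maximal ideal lying over $\m_B$.} Here we also allow $d=\dim B'$. After replacing $B$ by $B^{[d-\dim B']}$, we must show that $\lm(B[u]_{\mf n})\leq\lm(B^{[1]})$. For an $\mf n$-primary ideal $I\subseteq B[u]$, let $I'\subseteq B[u]$ be generated by the terms of highest degree of the elements of $I$. The ideal $I$ contains a monic polynomial and a power of $\m_B$, so $I'$ is $(\m_B,u)$-primary. We have $\length_B(B[u]/I)=\length_B(B[u]/I')$ and $(I')^n\subseteq(I^n)'$. The degree of the residue field extension cancels in $\rho(I)$, so $\rho(I)\leq\rho(I')$.

\emph{Case 3: $B'$ is essentially \'etale over $B$.} Write $B'=B[u]_{\mf n}/(g)$ with $g$ monic. The map $B[u]_{\mf n}\to B'$ has a section after completion, because $B'$ is formally \'etale over $B$. Since $g$ is a nonzerodivisor, sending $T$ to $g$ identifies $\widehat{B'}[[T]]$ with the completion of $B[u]_{\mf n}$. Now apply Case 2.

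An essentially smooth local homomorphism is a composite of maps of these three kinds, so the lemma holds for it.

In general, by Popescu's theorem \cite{Popescu}, $B'$ is a filtered colimit of essentially smooth local $B$-algebras $B_i$ along local maps. Put $k=d-\dim B'$, $D'=B'^{[k]}$ and $D_i=B_i^{[k]}$. Choose $y_1,\dots,y_r\in B'$ lifting a regular system of parameters of $B'/\m_BB'$. We may assume that they come from every $B_i$. They are linearly independent in the cotangent space of $B_i/\m_BB_i$, so they form part of a regular system of parameters of this ring. By the fiberwise flatness criterion, the elements $y_j$ and $T_j$ make $D_i$ and $D'$ flat algebras over $C=B^{[r+k]}$.

Let $\mf n$ be the maximal ideal of $C$. Then $\mf nD'$ is maximal, and $Q=\mf nD_i$ is a prime with $D_i/Q$ regular. Moreover $(D_i)_Q=B''^{[k]}$, where $B''$ is an essentially smooth local $B$-algebra with $\dim B''=\dim B'$. Thus $\lm((D_i)_Q)\leq\lambda_d(B)$.

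Let $I'\subseteq D'$ be primary of colength $l$. Choose a system of parameters $f$ generating a reduction of a power $I'^a$. Choose $w_1,\dots,w_l$ with $w_l=1$ and $\mf nw_j\subseteq(I',w_1,\dots,w_{j-1})$. These properties, together with $I'\subseteq\mf nD'$ and $\mf n^sD'\subseteq(f)$ for some $s$, amount to finitely many containments of finitely generated ideals. So for large $i$ they hold in $D_i$, for lifts of $f$ and the $w_j$ and an ideal $I$ with $ID'=I'$. In particular $I_Q$ is primary of colength at most $l$.

It remains to compare multiplicities. For every finite $D_i$-module $H$ killed by a power of $Q$, we claim that
\[
\sum_j(-1)^j\length\big(\operatorname{Tor}_j^{D_i}(H,D')\big)=\length(H_Q),
\]
the sum being finite. By additivity we may assume that $QH=0$. Flatness over $C$ gives $D_i/Q\otimes^{\mathbf L}_{D_i}D'=D'/\mf nD'$, which is a field. So the left side is the alternating sum of the Betti numbers of $H$ over the regular local ring $D_i/Q$, which is the rank of $H$. This proves the claim.

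Apply the claim to the Koszul homology of $f$ on $D_i$. It shows that the Koszul complexes of $f$ on $D'$ and on $(D_i)_Q$ have the same Euler characteristic. Hence $a^d\eh(I')=a^d\eh(I_Q)$, and so $\rho(I')\leq\rho(I_Q)\leq\lambda_d(B)$.
\end{proof}

\begin{corollary}\label{cor: descend}
Let $R$ be an excellent local ring of positive dimension. Let $R'$ be $R(u)$, $R_\sharp$, or the generic section of $R$, and let $d\geq\dim R'$. If $P'\in\cP(R')$ and $P=P'\cap R$, then $P\in\cP(R)$ and $\lambda_d(R'_{P'})\leq\lambda_d(R_P)$.
\end{corollary}

\begin{proof}
In each case $\m R'$ is maximal, so $P\neq\m$, and $R_P\to R'_{P'}$ is regular. Put $j=\dim R-\dim R'$. Then $\dim R'/PR'=\dim R/P-j$, and by flatness
\[
\dim R'=\hght P+\hght(P'/PR')+\dim R'/P'\leq\hght P+\dim R/P-j.
\]
Thus $P\in\cP(R)$, and Lemma~\ref{lem: regular} applies.
\end{proof}

We can now handle ideals with a bounded hyperplane section. The next result sharpens the corresponding estimate of Chen and Liu, whose constant is $\sup_{P\neq\m}\eh(R_P)$.

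\begin{proposition}\label{prop: narrow}
Let $R$ be an excellent local ring of dimension $d\geq1$ with infinite residue field. Let $z\in\m$, $\mf a\subseteq\m$ and $c\geq0$, and suppose that $\lambda_d(R_P)\leq c$ for all $P\in\cP(R)$ containing $\mf a$. Then for every integer $L$ and every $\epsilon>0$, the quantity $\eh(I)-d!(c+\epsilon)\length(R/I)$ is bounded above on the primary ideals $I\supseteq\mf a$ with $\length(R/(I,z))\leq L$.
\end{proposition}

\begin{proof}
If not, Lech's inequality shows that there are such ideals $I_n$ with $\rho(I_n)>c+\epsilon$ and $l_n:=\length(R/I_n)\to\infty$. Fix an integer $t>cL/\epsilon$, and put
\[
h_n=\lceil l_n/t\rceil,\qquad J_{n,j}=I_n:z^{jh_n},\qquad J^{(n)}=\bigoplus_jJ_{n,j}T^j.
\]
Since $z^{l_n}\in I_n$, we have $J_{n,t}=R$. Put $J_j=(J_{n,j})_\sharp$ and $J=\bigoplus_jJ_jT^j\subseteq R_\sharp[T]$.

The numbers $\length(R/(I_n:z^k,z))$ are nonincreasing in $k$, are at most $L$, and have sum $l_n$. Hence $h_n\sum_{j\geq1}\length(R/(J_{n,j},z))\leq l_n$, and Lemma~\ref{lem: cata} gives
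\[
\sum_{j\geq0}\length\big(R_\sharp/(J_j,z)\big)\leq L+t.
\]
Every $P'\in\cP_1(R_\sharp)$ containing $J_0$ contains $\mf a$, so $\lm((R_\sharp)_{P'}^{[1]})\leq c$ by Corollary~\ref{cor: descend}. With $\sigma(J)$ as in Lemma~\ref{lem: slope}, we deduce from \eqref{eq: degree} that
\[
\sigma(J)\leq d!c\sum_j\sum_{P'}\deg_z(P')\length\big((R_\sharp/J_j)_{P'}\big)\leq d!c(L+t).
\]

Fix $M\geq1$ and put $q_n=\lceil h_n/M\rceil$. Then $J^{(n)}(z^{Mq_n})\subseteq I_n$. The ideals $J^{(n)}(z^M)$ all contain $\m^{LMt}$, because $\m^L\subseteq(I_n,z)$, and $(J^{(n)}(z^M))_\sharp=J(z^M)$. By Lemmas~\ref{lem: concave} and~\ref{lem: cata}, for almost all $n$,
\[
d!(c+\epsilon)l_n<\eh(I_n)\leq q_n\eh(J^{(n)}(z^M))\leq q_n\eh(J(z^M)).
\]
Since $q_n/l_n\to1/(Mt)$, we get $d!(c+\epsilon)t\leq\eh(J(z^M))/M$. Let $M\to\infty$. By Lemma~\ref{lem: slope}, $(c+\epsilon)t\leq c(L+t)$, contrary to the choice of $t$.
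\end{proof}

\subsection{Cutting and rescaling}
The next lemma cuts a piece off an arbitrary ideal and rescales this piece to bounded size in the direction of $z$.

\begin{lemma}\label{lem: round}
Given $d,E\geq1$ and $\epsilon>0$, there is an integer $t$ with the following property. Let $R$ be a local ring of dimension $d$, let $z$ be a parameter such that $S=R/zR$ has $\eh(S)\leq E$, and let $I$ be a primary ideal. Put
\[
a_k=\length\big(S/(I:z^k)S\big),\qquad s_k=a_0+\dots+a_{k-1}=\length\big((I:z^k)/I\big).
\]
Then there are integers $0\leq h<N$ and $q\geq1$, and a $T$-homogeneous primary ideal $K\subseteq S[T]$ containing $IS$ and $T^t$, such that
\begin{enumerate}
\item $\eh(I)\leq\eh(I:z^h)+d!\epsilon s_N$;
\item $\eh(I)\leq\eh(I:z^N)+q\eh(K)+d!\epsilon s_N$;
\item $a_h\leq\length(S[T]/K)\leq s_N/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<\eta<1$ with $E((1+2\eta^{1/d})^d-1)\leq\epsilon/2$. Then choose an integer $t_0\geq2$ with $Et_0^{-\eta}\leq\epsilon/2$, and put $t=2t_0$.

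The sequence $a_k$ is nonincreasing and eventually zero, and $s_k=\length(R/(I,z^k))$. Let $N\geq1$ be minimal with $Na_N\leq\eta s_N$. Put $h=\lfloor N/t_0\rfloor$ and $q=\max\{h,1\}$. For $1\leq k<N$ we have
\[
s_{k+1}>(1+\eta/k)s_k\geq(1+1/k)^\eta s_k.
\]
Hence $s_h\leq(h/N)^\eta s_N\leq t_0^{-\eta}s_N$, which is also clear when $h=0$. Put $I_1=I+(z^N)$. Lemma~\ref{lem: degenerate}(2) now gives (1), as well as
\begin{equation}\label{eq: trim}
\eh(I_1)\leq\eh(I_1:z^h)+\tfrac12d!\epsilon s_N.
\end{equation}

Next we cut $I$ at $z^N$. Put $I_2=I:z^N$ and $I_3=I_2+(z^N)$. Since $I_1I_2\subseteq I$ and $I_3^{2n}\subseteq I_2^n+(z^{Nn})$, we have
\[
I_2^n\subseteq I^n:z^{Nn},\qquad(I_1I_3^2)^n\subseteq I^n+(z^{Nn}).
\]
Applying \eqref{eq: colon} to $I^n$ and $z^{Nn}$ gives $\eh(I)\leq\eh(I_2)+\eh(I_1I_3^2)$. We have $\length(R/I_1)=s_N$ and $\length(R/I_3)\leq Na_N\leq\eta s_N$. As $\lm(R)\leq E$, it follows that $\eh(I_1)\leq d!Es_N$ and $\eh(I_3)\leq d!E\eta s_N$. By Minkowski's inequality and the choice of $\eta$,
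\begin{equation}\label{eq: cut}
\eh(I)\leq\eh(I_2)+\big(\eh(I_1)^{1/d}+2\eh(I_3)^{1/d}\big)^d\leq\eh(I_2)+\eh(I_1)+\tfrac12d!\epsilon s_N.
\end{equation}

Finally, put $K=\bigoplus_j(I_1:z^{h+jq})S\,T^j$. Its $j$-th component has colength $a_{h+jq}$ if $h+jq<N$, and is the unit ideal otherwise. It contains $T^t$ because $N<t_0(h+1)\leq tq$. It is proper because $a_h>0$, by the minimality of $N$. The monotonicity of the $a_k$ gives (3). The substitution $T\mapsto T^q$ is free of rank $q$ and carries $K$ into $(I_1:z^h)^*$. So $\eh(I_1:z^h)\leq q\eh(K)$ by Lemma~\ref{lem: degenerate}(1). Combining this with \eqref{eq: trim} and \eqref{eq: cut} proves (2).
\end{proof}

\begin{corollary}\label{cor: bounded}
In the setting of Lemma~\ref{lem: round}, there is a $T$-homogeneous primary ideal $K\subseteq S[T]$ containing $IS$ and $T^t$ with $\rho(K)\geq\rho(I)-\epsilon$.
\end{corollary}

\begin{proof}
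Take $K$ and $N$ from the lemma. By (2) and (3),
\[
\eh(I)\leq\eh(I:z^N)+d!(\rho(K)+\epsilon)s_N.
\]
Also $\length(R/I)=\length(R/(I:z^N))+s_N$. So either $\rho(I)\leq\rho(K)+\epsilon$, or $I:z^N$ is proper and $\rho(I)\leq\rho(I:z^N)$. In the second case use induction on the colength.
\end{proof}

\begin{proposition}\label{prop: wide}
Let $R$ be a local ring of dimension $d\geq1$, let $z$ be a parameter, and put $S=R/zR$. Let $\mf a\subseteq\m$, and suppose that $\cinf(S^{[1]},(\mf a,T^t))\leq c$ for all $t\geq1$. Then for every $\epsilon>0$ there is an integer $L$ such that every primary ideal $I\supseteq\mf a$ is contained in an ideal $I'$, possibly the unit ideal, with $\length(R/(I',z))\leq L$ and
\[
\eh(I)\leq\eh(I')+d!\big(c\,\length(I'/I)+3\epsilon\,\length(R/I)\big).
\]
\end{proposition}

\begin{proof}
Take $t$ from Lemma~\ref{lem: round} with $E=\eh(S)$. By hypothesis there is $L$ such that $\rho(K)\leq c+2\epsilon$ for all primary ideals $K\supseteq(\mf a,T^t)$ of $S^{[1]}$ of colength greater than $L$. We use induction on $\length(R/I)$, and apply Lemma~\ref{lem: round} to $I$.

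If $a_h\leq L$, then $I'=I:z^h$ works by (1). Otherwise $K$ has colength greater than $L$, so (2) and (3) give
\[
\eh(I)\leq\eh(I:z^N)+d!(c+3\epsilon)\length\big((I:z^N)/I\big).
\]
If $I:z^N=R$, take $I'=R$. If not, take the ideal $I'$ that the induction hypothesis provides for $I:z^N$.
\end{proof}

\subsection{The asymptotic constant}
The induction requires a relative form of the upper bound.

\begin{theorem}\label{thm: relative}
Let $R$ be an excellent local ring of dimension $d\geq1$, and let $\mf a\subseteq\m$ and $c\geq0$. If $\lambda_d(R_P)\leq c$ for all $P\in\cP(R)$ containing $\mf a$, then $\cinf(R,\mf a)\leq c$.
\end{theorem}

\begin{proof}
We use induction on $\dim R/\mf a$, for all $R$ at once. If $\mf a$ is primary, then $\eh(I)\leq\eh(\mf a)$ for all $I\supseteq\mf a$, and $\cinf(R,\mf a)=0$.

Otherwise let $z\in R(u)$ be the generic linear form, and put $S=R(u)/(z)$. The primes in $\cP(S^{[1]})$ that contain $(\mf a,T^t)$ are the primes $(P',T)$ with $P'\in\cP(S)$ and $P'\supseteq\mf aS$. The localization at such a prime is $S_{P'}^{[1]}$, and $\lambda_d(S_{P'}^{[1]})=\lambda_d(S_{P'})\leq c$ by Corollary~\ref{cor: descend}. Since $\dim S^{[1]}/(\mf a,T^t)=\dim R/\mf a-1$, induction gives $\cinf(S^{[1]},(\mf a,T^t))\leq c$ for all $t$.

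Thus Proposition~\ref{prop: wide} applies to $R(u)$. By Corollary~\ref{cor: descend}, so does Proposition~\ref{prop: narrow}. Fix $\epsilon>0$. For a primary ideal $I\supseteq\mf aR(u)$, the first proposition provides $I'$. The second gives $\eh(I')\leq d!(c+\epsilon)\length(R(u)/I')+C$, with $C\geq0$ independent of $I$. Adding the two estimates,
\[
\eh(I)\leq d!(c+4\epsilon)\length(R(u)/I)+C.
\]
Hence $\cinf(R,\mf a)\leq\cinf(R(u),\mf aR(u))\leq c$.
\end{proof}

\begin{proposition}\label{prop: max}
Let $R$ be an excellent local ring of dimension $n\geq1$, and let $d\geq n$. Then the supremum of $\lambda_d(R_P)$ over $P\in\cP(R)$ is attained at a prime in $\cP_1(R)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ the set $\cP(R)=\cP_1(R)$ is finite. Let $n\geq2$, and let $S=R(u)/(z)$ be the generic section. By induction, $\lambda_d(S_{P'})$ has a maximum $c$ on $\cP(S)$. By Corollaries~\ref{cor: descend} and~\ref{cor: localize}, $c\leq\lambda_d(R_P)$ for some $P\in\cP_1(R)$. In view of Corollary~\ref{cor: localize}(2), it therefore suffices to show that, for each $\epsilon>0$, only finitely many $P\in\cP_1(R)$ satisfy $\lambda_d(R_P)>c+6\epsilon$.

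Put $k=d-n$. For $P\in\cP_1(R)$, denote the variables of $R_P^{[k+1]}$ by $T_1,\dots,T_k,T$. We have $\eh(R_P)\leq d!\lambda_d(R_P)\leq d!\lambda_d(R)$, a bound independent of $P$. Start with a primary ideal of $R_P^{[k+1]}$ whose ratio is at least $\lambda_d(R_P)-\epsilon$. Apply Corollary~\ref{cor: bounded}, with error $\epsilon/(k+1)$, to $T_1,\dots,T_k,T$ in turn. We obtain a $T$-homogeneous primary ideal $J_P$ with
\[
T_1^t,\dots,T_k^t,T^t\in J_P,\qquad\rho(J_P)\geq\lambda_d(R_P)-2\epsilon,
\]
where $t$ does not depend on $P$.

Put $A=R(u)^{[k]}$ and $\mf a=(T_1^t,\dots,T_k^t)$. Then $(A/zA)^{[1]}=S^{[k+1]}$. By Theorem~\ref{thm: relative} and the definition of $c$, we have $\cinf(S^{[k+1]},(\mf a,T^{t'}))\leq c$ for all $t'$. So Proposition~\ref{prop: wide} applies to $A$, $z$ and $\mf a$, and provides an integer $L$. If a primary ideal $I$ contains $\mf a+(z^t)$, then the corresponding $I'$ has colength at most $Lt$. By Lech's inequality,
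\begin{equation}\label{eq: finite}
\eh(I)\leq d!\big((c+3\epsilon)\length(A/I)+\eh(A)Lt\big).
\end{equation}

Suppose that distinct primes $P_1,\dots,P_p\in\cP_1(R)$ satisfy $\lambda_d(R_{P_i})>c+6\epsilon$. The primes $\widetilde P_i=(P_i,T_1,\dots,T_k)A$ lie in $\cP_1(A)$ and do not contain $z$. Let $J^{(i)}$ be the extension of $J_{P_i}$ to $A_{\widetilde P_i}[T]$, so that $\rho(J^{(i)})>c+4\epsilon$. Put
\[
l=\sum_i\deg_z(\widetilde P_i)\length\big(A_{\widetilde P_i}[T]/J^{(i)}\big)\geq p.
\]
Lemma~\ref{lem: spread} with $M=1$ gives an ideal $I\supseteq\mf a+(z^t)$ with $\length(A/I)\leq l$ and $\eh(I)\geq d!(c+4\epsilon)l$. By \eqref{eq: finite}, $\epsilon p\leq\epsilon l\leq\eh(A)Lt$. Thus $p$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: limit}]
We may assume that $R$ is complete, hence excellent. By Proposition~\ref{prop: max}, some $P\in\cP_1(R)$ maximizes $\lambda_d(R_P)$ over $\cP(R)$, and $\lambda_d(R_P)=\lm(R_P[[T]])$. Theorem~\ref{thm: relative} with $\mf a=0$ gives $\cinf(R)\leq\lambda_d(R_P)$. Corollary~\ref{cor: localize}(1) gives the reverse inequality.
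\end{proof}

\begin{corollary}\label{cor: attained}
Let $R$ be a local ring of dimension $d\geq1$. Then either $\lm(R)=\rho(I)$ for some primary ideal $I$, or $\lm(R)=\lm(\widehat R_P[[T]])$ for some $P\in\cP_1(\widehat R)$.
\end{corollary}

\begin{proof}
By Lech's inequality, $\rho$ takes finitely many values on ideals of bounded colength. So $\lm(R)$ is attained unless it equals $\cinf(R)$.
\end{proof}

\subsection{Uniform Lech's inequality with the Hilbert--Kunz multiplicity}
Let $R$ be a complete local ring of characteristic $p>0$ and dimension $d$. We use the following known facts.
\begin{enumerate}
\item[(i)] $\ehk(I)\leq\ehk(R)\length(R/I)$ for all primary ideals $I$ \cite[Lemma 4.2]{WY}.
\item[(ii)] If $d\geq2$, then $\eh(I)<d!\ehk(I)$ for all primary ideals $I$ \cite[Theorem 2.4]{Hanes}. If $d=1$, then $\eh(I)=\ehk(I)$.
\item[(iii)] $\ehk(R_P)\leq\ehk(R)$ for all $P\in\cP(R)$ \cite{Kunz}.
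\item[(iv)] $\ehk(R)=\sum_{\dim R/Q=d}\length(R_Q)\ehk(R/Q)$. Each $\ehk(R/Q)$ is at least $1$, with equality only if $R/Q$ is regular \cite{WY}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm: HK}]
We prove both assertions by induction on $d$, and we may assume that $R$ is complete. By Theorem~\ref{thm: limit}, $\cinf(R)=\lm(B^{[1]})$, where $B=R_P$ for some $P\in\cP_1(R)$. Since $B$ is excellent, $\eh(\widehat B_{\red})=\eh(B_{\red})$.

Suppose first that $\eh(B_{\red})=1$, which is automatic when $d=1$. Then $P$ contains exactly one $d$-dimensional prime $Q$ of $R$, and $\cinf(R)\leq\eh(B)=\length(R_Q)$. As $\eh(R_{\red})>1$, either $R$ has another $d$-dimensional prime or $R/Q$ is not regular. In both cases (iv) gives $\length(R_Q)<\ehk(R)$.

Suppose next that $\eh(B_{\red})>1$. If $d=2$, then Theorem~\ref{thm: epsilon} gives $\lm(B^{[1]})<\eh(B)=\ehk(B)$. If $d\geq3$, then $\lm(B^{[1]})\leq\lm(B)<\ehk(B)$, by Lemma~\ref{lem: degenerate} and induction. By (iii), we again get $\cinf(R)<\ehk(R)$.

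Finally, let $d\geq2$. By (i) and (ii), $\rho(I)<\ehk(R)$ for every primary ideal $I$. Since $\lm(R)$ is attained or equals $\cinf(R)$, we conclude that $\lm(R)<\ehk(R)$.
\end{proof}

\end{document}
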